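\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\aB}{\widetilde{\mathcal{B}}}
\newcommand{\Dem}{\mathfrak{D}}
\newcommand{\he}{\hat{e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\SSKD}{\mathrm{SSKD}}

\title[Affine Demazure crystals by rotation]{Affine Demazure crystals on key tabloids by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Demazure crystal, semistandard key tabloid, nonsymmetric Macdonald polynomial}

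\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Assaf and Gonz\'alez that semistandard key tabloids form an affine Demazure crystal. The isomorphism is explicit and depends only on the column sets of a tabloid. We show that the crystal operators exchange letters along Kempe chains. The resulting cyclic symmetry reduces the theorem to moving one row of a diagram into an empty row. The original affine lowering operator lacks one vanishing condition, without which the theorem fails, and we supply it.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald's symmetric polynomials \cite{Mac88} have nonsymmetric counterparts $E_\alpha(x;q,t)$, due to Opdam \cite{Opd95}, Macdonald \cite{Mac96} and Cherednik \cite{Che95}. Knop \cite{Kno97} and Sahi \cite{Sah96} generated these by exchanges of adjacent parts of $\alpha$ together with a cyclic shift. From this recursion Sanderson \cite{San00} deduced that $E_\alpha(x;q,0)$ is an affine Demazure character, and Haglund, Haiman and Loehr \cite{HHL08} derived a formula for $E_\alpha$ as a sum over fillings. The fillings that survive at $t=0$ are the semistandard key tabloids of Assaf \cite{Ass18}.

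Assaf and Gonz\'alez put finite crystal operators on these tabloids in \cite{AG21} and added an affine operator in \cite{AG}. Their main theorem \cite[Theorem~4.8]{AG} identifies the result with a Demazure crystal of words. The proof builds on the finite theory of \cite{AG21}. It treats the affine operator by a separate analysis of triples, and then constructs two families of embeddings, one finite and one affine, which reshuffle a pair of rows and must be checked against every triple and every operator. Spellman and Lenart \cite{SL25} have since related the tabloid crystal to a quantum alcove model.

In this paper, we prove the theorem from the definitions, using no result of \cite{AG21,AG}. Once the cells are numbered along a helix, there is one kind of triple, and every crystal operator exchanges two letters along a connected component of the attack graph, as in Kempe's recoloring of maps. A single argument then shows that all the operators are well defined, and the raising operators visibly commute with the cyclic shift. Because of this symmetry, the only embedding we need slides the lowest row of a diagram into an empty row above it, changing no entry. The isomorphism is given in advance, by an algorithm on column sets.

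One correction is necessary. With the affine operator exactly as defined in \cite{AG}, the theorem is false, for instance for $\alpha=(1,0,2)$; see Remark~\ref{rem:counter}. We add one case in which this operator vanishes, in agreement with the crystals drawn in \cite{AG}. Theorem~\ref{thm:main} then holds for all shapes and all edges. It includes the original statement for every shape for which that statement is true.

Several ingredients are borrowed. The cyclic shift of fillings, and the observation that one need only exchange a row with an empty row, are used for polynomials in \cite[Lemma~2.1.2 and \S4.1]{HHL08}. The numbering of cells is the cylindrical coordinate of Guo and Ram \cite{GR22}. Our map from columns to words is the standard splitting map (compare \cite[\S2.5]{LS07} and \cite[\S6]{LOS12}), built from the combinatorial $R$-matrix of Nakayashiki and Yamada \cite{NY97}. Demazure crystals inside products of columns are studied in \cite{FSS07,ST12,LNSSS}, and the rotation of words appears in the work of Blasiak, Morse and Pun \cite{BMP}. What we add is the description of the operators by chains and the determination of exactly which $0$-edges survive splitting.

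\section{Demazure crystals}

Fix $n\ge2$. Letters $1,\dots,n$ and indices $i$ are read modulo $n$, so for $i=0$ the letters $i,i+1$ are $n,1$. A \newword{column} is a nonempty set of letters, and we identify a letter with a column of size one. The \newword{$i$-signature} of a product of columns $b=C_1\otimes\cdots\otimes C_m$ has a $+$ for each factor containing $i$ but not $i+1$, and a $-$ for each factor containing $i+1$ but not $i$. Pair these signs like parentheses, with $+$ opening. The operator $f_i$ changes $i$ to $i+1$ at the leftmost unpaired $+$, and $e_i$ changes $i+1$ to $i$ at the rightmost unpaired $-$. Each gives $0$ if there is no such sign. We write $\varepsilon_i(b)$ for the number of unpaired signs $-$. The weight $\wt(b)$ counts the occurrences of each letter. The words of length $k$ form the crystal $\aB(n)^{\otimes k}$.

The \newword{extended $i$-signature} is the $i$-signature, with an extra $+$ in front when $i=0$. Let $\he_i$ be the raising operator computed from the extended signature. Thus $\he_i=e_i$ for $i\ne0$.

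For $\gamma\in\mathbb Z^n$ and $i\neq 0$, let $s_i\gamma$ be obtained by exchanging $\gamma_i$ and $\gamma_{i+1}$, and set
\[
s_0\gamma=(\gamma_n+1,\gamma_2,\dots,\gamma_{n-1},\gamma_1-1),\qquad
\pi\gamma=(\gamma_n+1,\gamma_1,\dots,\gamma_{n-1}).
\]
Then $\pi s_i=s_{i+1}\pi$. Put $\eta_{n,k}=\pi^k(0,\dots,0)$, and let $\tilde u_k$ be the word $12\cdots n12\cdots$ of length $k$. For a set $X$ of words, let $\Dem_iX$ consist of the nonzero $f_i^j(b)$ with $b\in X$ and $j\ge0$. Given a weak composition $\alpha$ of $k$, write $\alpha=w\cdot\eta_{n,k}$ with $w$ of minimal length. As in \cite{AG}, the \newword{affine Demazure crystal} is
\[
\aB_w(\eta_{n,k})=\Dem_{i_\ell}\cdots\Dem_{i_1}\{\tilde u_k\}
\]
for any reduced expression $w=s_{i_\ell}\cdots s_{i_1}$ (see Remark~\ref{rem:word}). Its edges are the edges of $\aB(n)^{\otimes k}$ with both ends in this set.

Call $\gamma\to s_i\gamma$ an \newword{ascent} if $i\ne0$ and $\gamma_i>\gamma_{i+1}$, or if $i=0$ and $\gamma_n\ge\gamma_1$. The map $\pi$ takes ascents to ascents. Any path of ascents from $\eta_{n,k}$ to $\alpha$ spells a reduced expression for $w$. Indeed, with $d_r=r+n\gamma_r$, the sum $\sum_{r<s}\lfloor|d_r-d_s|/n\rfloor$ vanishes at $\eta_{n,k}$ and increases under $s_i$ by at most one, with equality exactly at ascents.

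Define the \newword{rotation} of a word by $\pi(x_1\cdots x_k)=1\,(x_1+1)\cdots(x_k+1)$. The extended $(i+1)$-signature of $\pi b$ is the extended $i$-signature of $b$, preceded by $+-$ when $i+1\equiv0$. Hence
\begin{equation}\label{eq:pi-e}
\he_{i+1}\pi b=\pi\he_ib .
\end{equation}
If $i\ne0$, the first letter of $\pi b$ gives no $+$ in the $(i+1)$-signature. If $i=0$ and $b$ begins with $1$, it gives a $+$ that is paired with the next letter. Hence
\begin{equation}\label{eq:pi-f}
f_{i+1}\pi b=\pi f_ib\qquad\text{if $i\neq0$ or $b$ begins with $1$.}
\end{equation}

\begin{lemma}\label{lem:unique}
Let $X$ be a set with maps $\he_i:X\to X\cup\{0\}$. At most one map $X\to\aB(n)^{\otimes k}$ commutes with every $\he_i$.
\end{lemma}

\begin{proof}
First, $\tilde u_k$ is the only word killed by every $\he_i$, and each word can be raised to it by these operators. For if a word begins with $a>1$, then $\he_{a-1}$ does not kill it, and some power of $\he_{a-1}$ lowers its first letter. A word beginning with $1$ has the form $\pi b$, so both claims follow by induction on $k$ from \eqref{eq:pi-e} and $\pi\tilde u_{k-1}=\tilde u_k$.

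Now let $\phi,\psi$ be two such maps, let $T\in X$, and choose a product $\he$ of raising operators with $\he\phi(T)=\tilde u_k$. Then $\he T$ is nonzero and killed by every $\he_i$, so $\he\psi(T)=\tilde u_k$ too. Since $\he$ is injective where it is nonzero, $\phi(T)=\psi(T)$.
\end{proof}

To turn columns into words, we move letters past columns. Given a letter $x$ and a column $C$, let $y$ be the first of $x,x-1,x-2,\dots$ that lies in $C$, and set
\[
R(x\otimes C)=C'\otimes y,\qquad C'=(C\setminus\{y\})\cup\{x\}.
\]

\begin{lemma}[\cite{NY97}]\label{lem:R}
The map $R$ is a bijection commuting with every $e_i$ and $f_i$.
\end{lemma}

\begin{proof}
We recover $x$ as the first of $y,y+1,\dots$ in $C'$, so $R$ is a bijection. We check that it takes $i$-strings to $i$-strings. If $i$ and $i+1$ occur at most once in total, changing one into the other does not affect the cyclic order of the letters, and the claim is clear. If $x\notin\{i,i+1\}\subseteq C$, or if $x=i$ and $C\cap\{i,i+1\}=\{i+1\}$, then $y\ne i$ and neither side has an unpaired sign. If $x\in\{i,i+1\}\subseteq C$, then $R(x\otimes C)=C\otimes x$. In the remaining cases, write $A_j=A\cup\{j\}$ with $i,i+1\notin A$. Then $R$ takes the first of the following strings to the second:
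\begin{gather*}
i\otimes A_i\to(i+1)\otimes A_i\to(i+1)\otimes A_{i+1},\\
A_i\otimes i\to A_{i+1}\otimes i\to A_{i+1}\otimes(i+1).\qedhere
\end{gather*}
\end{proof}

\begin{definition}
Let $b=C_1\otimes\cdots\otimes C_m$ with $|C_1|\ge\dots\ge|C_m|$. Form $S(b)$ by replacing $C_1$ with its letters in increasing order. Form $\sigma(b)$ from $S(b)$ by using $R$ to move these letters, largest first, past the other $m-1$ factors. The sizes of the factors of $\sigma(b)$ again weakly decrease. The \newword{splitting} of $b$ is the word $\Theta(b)=\sigma^m(b)$.
\end{definition}

For example, with $n=3$ we have
\[
\{2,3\}\otimes\{1,2\}\mapsto2\otimes3\otimes\{1,2\}\mapsto2\otimes\{1,3\}\otimes2\mapsto\{2,3\}\otimes1\otimes2,
\]
and the splitting is $2312$, since $R$ fixes a product of two letters.

Call an edge $b\to b'=f_0(b)$ \newword{exceptional} if $\varepsilon_0(b)=0$ and the first factor of $b'$ contains $1$ and some other letter. Equivalently, either $f_0$ changes $C_1$ and $|C_1|>1$, or else $1,n\in C_1$ and $\varepsilon_0(b)=0$.

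\begin{proposition}\label{prop:split}
The map $\Theta$ preserves weights and commutes with every $\he_i$, and with $f_i$ for $i\ne0$. If $b,b'$ have the same column sizes, then $f_0\Theta(b)=\Theta(b')$ if and only if $b\to b'$ is a $0$-edge that is not exceptional.
\end{proposition}

\begin{proof}
The map $S$ changes the $i$-signature only when $i,i+1\in C_1$. It then puts $+-$ in front if $i\ne0$, and $-+$ if $i=0$. In the extended signature this only adds a pair, and $\he_0$ never acts on a letter of $C_1$. With Lemma~\ref{lem:R}, this proves the first sentence.

Likewise $f_0$ changes the same letter of $b$ and $S(b)$, or kills both, unless $1,n\in C_1$ and $\varepsilon_0(b)=0$. In that case it changes the letter $n$ of $C_1$ in $S(b)$. When $|C_1|>1$, changing this letter to $1$ takes $S(b)$ out of the image of $S$. Hence $b\to b'$ is a non-exceptional $0$-edge if and only if $f_0S(b)=S(b')$, that is, if and only if $f_0\sigma(b)=\sigma(b')$.

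To iterate, we must show that the edge $\sigma(b)\to\sigma(b')$ is then non-exceptional too. Suppose it is exceptional. Then $\varepsilon_0(b)\le\varepsilon_0(S(b))=\varepsilon_0(\sigma(b))=0$, and $b'=C'_1\otimes C_2'\otimes\cdots$ has $|C_1'|\ge|C_2'|>1$. Since $b\to b'$ is not exceptional, $1\notin C_1'$. The letters of $C'_1$ enter $C'_2$ in decreasing order. As long as $1$ is present in that column, each of them displaces a letter no larger than itself, hence one of the original letters of $C_2'$. So $1$, if present, is displaced within $|C_2'|\le|C_1'|$ steps, and it never returns. Thus the first factor of $\sigma(b')$ does not contain $1$, a contradiction.
\end{proof}

\section{Tabloid crystals}

The diagram of a weak composition $\alpha$ has $\alpha_r$ cells in row $r$, with rows counted from the bottom. Extend every row indefinitely to the left by \newword{basement} cells, in columns $c\le0$, and name the cell in row $r$ and column $c$ by the integer $r+n(c-1)$. The basement cells are then the integers $p\le0$. We consider fillings $T$ of the cells by letters such that $T(p)\equiv p$ in the basement.

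Cells $p,q$ \newword{attack} each other if $0<|p-q|<n$. We say $p$ \newword{outlasts} $q$ if the last cell in the row of $p$ is greater than the last cell in the row of $q$. A \newword{triple} consists of cells $p<q<p+n$ such that $p$ outlasts $q$. The set $\SSKD(\alpha)$ of \newword{semistandard key tabloids} consists of the fillings satisfying the following conditions.
\begin{itemize}
\item[(T1)] Attacking cells have different entries.
\item[(T2)] For each triple $(p,q,p+n)$, the letter $T(q)$ is not met in counting down cyclically from $T(p)$ to $T(p+n)$.
\end{itemize}
This is the definition in \cite{AG}. In a triple, $q$ lies either above $p$ in a strictly shorter row (Type~I) or below $p+n$ in a weakly shorter row (Type~II), and (T2) says that the triple is not a co-inversion. The basement columns $c<0$ impose no further conditions.

Let $\col(T)=C_1\otimes\cdots\otimes C_m$, where $C_c$ is the set of entries in column $c\ge1$. The sizes of these sets weakly decrease. The $i$-pairing of \cite{AG} is the pairing in the $i$-signature of $\col(T)$, and we set $\wt(T)=\wt(\col(T))$.

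\begin{definition}\label{def:f}
Let $x$ be the cell of $T$ giving the leftmost unpaired $+$ in the $i$-signature of $\col(T)$. Set $f_i(T)=0$ if there is no such cell, or if
\begin{itemize}
\item[(a)] $i\neq0$, the cell $x$ is in row $i$, and each column $c\geq1$ to its left has $i$ in that row and $i+1$ higher up; or
\item[(b)] $i=0$, the cell $x$ is in the first column, and $|C_1|>1$; or
\item[(c)] $i=0$, both $1$ and $n$ lie in $C_1$, and $\varepsilon_0(\col(T))=0$.
\end{itemize}
Otherwise the \newword{lowering operator} $f_i$ changes the entry of $x$ to $i+1$ and exchanges $i$ with $i+1$ in two runs of columns. These are the longest run immediately left of $x$ having $i$ in the row of $x$ and $i+1$ higher up, and the longest run immediately right of $x$ having $i$ in the row of $x$ and $i+1$ lower down.
\end{definition}

Conditions (b) and (c) together say that the $0$-edge leaving $\col(T)$ is exceptional.

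\begin{remark}\label{rem:counter}
Definition~\ref{def:f} is \cite[Definitions~3.2 and~3.6]{AG} with (c) added, and (c) cannot be omitted. Take $\alpha=(1,0,2)=s_2s_1s_0\cdot(1,1,1)$, whose Demazure crystal is $\{123,121,122,131,132,133\}$. Let $T$ have each entry equal to its row index, so $\col(T)=\{1,3\}\otimes3$. A weight-preserving bijection must send $T$ to $133$, and $f_0(133)=113$ is not in the Demazure crystal. Yet without (c) we would have $f_0(T)\ne0$. Condition (c) is already observed in \cite[Fig.~10]{AG}, where no $0$-edge leaves the tabloid of shape $(1,3,1)$ with middle row $2\,2\,3$.
\end{remark}

Fix $T\in\SSKD(\alpha)$ and $i$. \newword{Mark} the cells with entry $i$ by $+$ and those with entry $i+1$ by $-$. List the marked cells in increasing order, and cut the list between any two neighbors that do not attack. We call the pieces \newword{chains}. By (T1), signs alternate along a chain and no three marked cells attack one another. So two marked cells attack exactly when they are neighbors in a chain. The first chain is infinite and contains all marked basement cells, and the others are finite.

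A chain is \newword{positive} if it ends with $+$, and \newword{negative} if it has a first cell and begins with $-$. In either case it is \newword{signed}, and its cells of that sign form its \newword{spine}. The other chains are \newword{neutral}.

\begin{lemma}\label{lem:chain}
The spine of a signed chain consists of consecutive cells of one row, outlasts the other cells of the chain, and includes the ends of the chain.
\end{lemma}

\begin{proof}
Let $p<q$ be neighbors in a chain, marked $-$ and $+$ respectively. If $q$ outlasts $p$, then $(q-n,p,q)$ is a triple, and (T2) forces $T(q-n)=i$. If $p$ outlasts $q$, then $p+n$ is a cell, $(p,q,p+n)$ is a triple, and (T2) forces $T(p+n)=i+1$. So one of the following holds:
\begin{enumerate}
\item $q$ outlasts $p$, and $q-n$ is the predecessor of $p$ in the chain;
\item $p$ outlasts $q$, and $p+n$ is the successor of $q$ in the chain.
\end{enumerate}
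If the chain ends with $q$, then (1) holds. Whenever (1) holds and $q-n$ has a predecessor $p'$, it holds for $p',q-n$ as well, since (2) would give $p'+n=p$ and make $p$ outlast $q$. Induction proves the lemma for positive chains. For negative chains, argue in the same way from the left end, with (1) and (2) interchanged.
\end{proof}

To compare chains with $\col(T)$, ignore the basement, except that for $i=0$ we keep the cell $0$ to serve as the extra $+$. The last marked cell ignored is a $-$, so what remains of the infinite chain is empty or begins with $+$. We obtain the extended signature by deleting the marked cells from each column that has two, and two such cells are neighbors in a chain. A neutral chain therefore contributes a possibly empty sequence $+-\cdots+-$, which is paired within itself.

In a signed chain, a cell off the spine lies between spine cells $p$ and $p+n$, so it is either above $p$ or below $p+n$. No column has three marked cells. Hence exactly one spine cell is the only marked cell in its column, and we call it the \newword{free cell}. The other cells of the chain lie above the spine to the left of the free cell, and below the spine to its right. In summary:
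\begin{equation}\label{eq:sig}
\parbox{0.85\textwidth}{\emph{Apart from the pairs within neutral chains, the extended signature of $\col(T)$ lists the signs of the signed chains, each located at its free cell.}}
\end{equation}

To \newword{flip} a finite signed chain is to exchange $i$ and $i+1$ throughout it. A flip preserves the division into chains, reverses the sign of that chain, and alters only the column set of its free cell. Define the \newword{raising operator} $\he_i$ on tabloids to flip the last unpaired negative chain, with $\he_i(T)=0$ if there is none. Fig.~\ref{fig:flip} shows a flip.

\begin{figure}[ht]
\[
\begin{array}{c|cc}
3_{0}&\mathbf 2_{3}&\\ 2_{-1}&\mathbf 1_{2}&\mathbf 1_{5}\\ 1_{-2}&&
\end{array}
\quad\xrightarrow{\ f_1\ }\quad
\begin{array}{c|cc}
3_{0}&\mathbf 1_{3}&\\ 2_{-1}&\mathbf 2_{2}&\mathbf 2_{5}\\ 1_{-2}&&
\end{array}
\]
\caption{\label{fig:flip}Flipping the chain of cells $2,3,5$ in shape $(0,2,1)$. Subscripts name the cells, and the free cell is $5$.}
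\end{figure}

\begin{theorem}\label{thm:operators}
The operators $\he_i,f_i$ map $\SSKD(\alpha)$ to $\SSKD(\alpha)\cup\{0\}$. We have $\col(\he_iT)=\he_i\col(T)$, and $\col(f_iT)=f_i\col(T)$ whenever $f_iT\ne0$. For $i\ne0$, we have $\he_iT'=T$ if and only if $f_iT=T'$.
\end{theorem}

\begin{proof}
The cell $x$ of Definition~\ref{def:f} remains unpaired in the extended signature, so by \eqref{eq:sig} it is the free cell of a positive chain. The other columns of this chain are the two runs in the definition, because a further column of the same kind would prolong the chain. For $i\ne0$, the chain is infinite exactly when (a) holds, since the cell in row $i$ and column $1$ attacks the basement entry $i+1$. For $i=0$ it is finite, since only the cell $0$ can be free in the infinite chain. Thus $f_i$, when nonzero, flips the chain of $x$. All the assertions now follow from \eqref{eq:sig}, once we show that the flip of a chain $K$ by $\he_i$ or $f_i$ preserves (T1) and (T2).

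It preserves (T1), since a marked cell attacking $K$ belongs to $K$. Suppose that (T2) fails at $(p,q,p+n)$ after the flip. This triple meets $K$. It has at least two marked cells, as otherwise the cyclic order of its entries is unchanged. If $q$ is marked, then all marked cells of the triple lie in $K$. By Lemma~\ref{lem:chain}, $q$ is off the spine and its neighbors are $p$ and $p+n$. These have equal entries, so (T2) holds.

Hence $q$ is unmarked, and $p,p+n$ must be marked $+,-$ in that order after the flip. By (T1) no marked cell lies between them. So $p$ ends one chain, $p+n$ begins the next, and one of these chains is $K$.

If $K$ was negative, then $p\in K$. The next chain is then negative and unpaired, contrary to the choice of $K$ by $\he_i$.

If $K$ was positive, then $p+n\in K$, and the preceding chain is positive and unpaired. By the choice of $x$, this chain supplies the extra $+$. So $i=0$ and $\varepsilon_0(\col(T))=0$, and $p$ ends the infinite chain, whose spine is row $n$. If $p>0$, that chain has two cells in the first column, and (c) holds. If $p=0$, then $x=p+n$ shares the first column with $q$, and (b) holds. Both contradict $f_0T\ne0$.
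\end{proof}

\section{Crystal filtration}

The isomorphism will be
\[
\theta_\alpha=\Theta\circ\col:\SSKD(\alpha)\to\aB(n)^{\otimes|\alpha|}.
\]
By Proposition~\ref{prop:split} and Theorem~\ref{thm:operators}, this map preserves weights and commutes with every $\he_i$. Let $Y_\alpha$ be its image. We follow $Y_\alpha$ through two moves on shapes.

The cells of $\pi\alpha$, including the basement, are those of $\alpha$ increased by one. Define the \newword{rotation} of a tabloid by $(\pi T)(p+1)=T(p)+1$.

\begin{lemma}\label{lem:rotate}
Rotation is a bijection $\SSKD(\alpha)\to\SSKD(\pi\alpha)$, and $\theta_{\pi\alpha}\pi=\pi\theta_\alpha$. In particular $Y_{\pi\alpha}=\pi Y_\alpha$.
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) are invariant under rotation. In shape $\pi\alpha$, (T1) forces the cell $1$ to have entry $1$, so rotation is a bijection. It carries the chains for $i$ to the chains for $i+1$, preserving signs, so $\he_{i+1}\pi=\pi\he_i$ on tabloids. By \eqref{eq:pi-e}, the map $\pi\theta_\alpha\pi^{-1}$ commutes with every $\he_i$. It therefore equals $\theta_{\pi\alpha}$, by Lemma~\ref{lem:unique}.
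\end{proof}

\begin{lemma}\label{lem:slide}
Suppose that row $i<n$ is the lowest nonempty row of $\alpha$ and that $\alpha_{i+1}=0$. Put $\beta=s_i\alpha$. Then $Y_\beta=\Dem_iY_\alpha$, and $\theta_\beta$ is injective if $\theta_\alpha$ is.
\end{lemma}

\begin{proof}
Slide the cells of row $i$ that are outside the basement up into row $i+1$. This changes neither the column sets nor the attacks and triples among cells outside the basement. Attacks on the basement say that the first entry of each row $r$ is at most $r$, and this implies (T2) whenever $q$ is in the basement. Triples with only $p$ in the basement are unchanged, since no cell lies below the moving row. So sliding identifies $\SSKD(\alpha)$ with the set of $T\in\SSKD(\beta)$ whose first entry in row $i+1$ is not $i+1$, and $\theta_\beta$ restricts to $\theta_\alpha$.

If that first entry is $i+1$, its cell begins a negative chain, preceded only by a neutral infinite chain, and so $\he_iT\ne0$. Applying $\he_i$ as often as possible therefore carries any tabloid of shape $\beta$ into $\SSKD(\alpha)$. This proves $Y_\beta\subseteq\Dem_iY_\alpha$. It also proves the claim on injectivity, since $\he_i$ commutes with $\theta_\beta$ and is injective where nonzero. Finally, row $i$ of $\beta$ is empty, so (a) never applies and $\theta_\beta$ commutes with $f_i$. Hence $\Dem_iY_\alpha\subseteq Y_\beta$.
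\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\alpha=w\cdot\eta_{n,k}$ be a weak composition, with $w$ of minimal length. Then $\theta_\alpha$ is a weight-preserving bijection $\SSKD(\alpha)\to\aB_w(\eta_{n,k})$. For all $T$ and $0\le i<n$, we have $f_i(T)\ne0$ if and only if $f_i(\theta_\alpha(T))$ is nonzero in $\aB_w(\eta_{n,k})$, and then $f_i(\theta_\alpha(T))=\theta_\alpha(f_i(T))$.
\end{theorem}

\begin{proof}
Call an ascent $\gamma\to s_i\gamma$ between weak compositions \emph{good} if $Y_{s_i\gamma}=\Dem_iY_\gamma$. Rotation takes good ascents to good ascents. For $i\ne0$ this follows from Lemma~\ref{lem:rotate} and \eqref{eq:pi-f}. For $i=0$ we have $\gamma_1>0$, because $s_0\gamma$ is a weak composition. So $\gamma$ is a rotation, and all words in $Y_\gamma$ begin with $1$. As $f_0$ preserves this property, \eqref{eq:pi-f} applies again.

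We claim that $\theta_\alpha$ is injective and that a path of good ascents leads from $\eta_{n,k}$ to $\alpha$. This is trivial for $k=0$. We use induction on $k$, and then on the index of the lowest nonempty row. If $\alpha_1>0$, write $\alpha=\pi\alpha'$, apply Lemma~\ref{lem:rotate}, and rotate the path for $\alpha'$. If $\alpha_1=0$, move the lowest nonempty row down by one and apply Lemma~\ref{lem:slide}, which adds one good ascent to the path. This proves the claim. The path spells a reduced expression for $w$, and $Y_{\eta_{n,k}}=\{\tilde u_k\}$ by Lemma~\ref{lem:rotate}. Hence $Y_\alpha=\aB_w(\eta_{n,k})$.

If $f_iT\ne0$, then $\col(T)\to\col(f_iT)$ is an edge that is not exceptional, so $f_i\theta_\alpha(T)=\theta_\alpha(f_iT)$ by Proposition~\ref{prop:split}. Conversely, suppose $f_i\theta_\alpha(T)=\theta_\alpha(T')$ with $T'\in\SSKD(\alpha)$. For $i\ne0$, injectivity gives $\he_iT'=T$, so $f_iT=T'\neq0$. For $i=0$, Proposition~\ref{prop:split} shows that a non-exceptional $0$-edge leaves $\col(T)$, so $f_0T\ne0$.
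\end{proof}

If omitting (c) changes $f_0$ on $\SSKD(\alpha)$ at all, it makes $f_0$ nonzero on more tabloids than $\aB_w(\eta_{n,k})$ has $0$-edges. So the statement without (c) is true precisely for the shapes on which (c) has no effect, and for those it is Theorem~\ref{thm:main}.

\begin{remark}\label{rem:word}
The definition of $\aB_w(\eta_{n,k})$ presupposes that the reduced expression does not matter. This is a consequence of two standard facts about level one highest weight crystals. First, $\B(\Lambda_0)\otimes\aB(n)^{\otimes k}\cong\B(\Lambda_k)$, with highest weight element $u_{\Lambda_0}\otimes\tilde u_k$ \cite{KKMMNN}. Second, applying the $\Dem_i$ along a reduced expression to a highest weight element gives a set depending only on the Weyl group element \cite{Kas93}. The map $b\mapsto u_{\Lambda_0}\otimes b$ commutes with $f_i$ if $i\ne0$ or $b$ begins with $1$. By the proof above, it therefore identifies each $Y_\gamma$ with a Demazure subset of $\B(\Lambda_k)$, and so every ascent between weak compositions is good. Undoing an ascent preserves nonnegativity, so every reduced expression for $w$ passes through weak compositions and gives the same set $Y_\alpha$.
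\end{remark}

\section{Characters}

We close by recovering the grading. The \newword{major index} $\maj(T)$ is the sum, over the cells $p$ with $T(p)<T(p+n)$, of the number of cells to the right of $p$ in its row. By \cite[Theorem~3.5.1 and Proposition~4.1.2]{HHL08},
\[
E_\alpha(x;q,0)=\sum_{T\in\SSKD(\alpha)}q^{\maj(T)}x^{\wt(T)},\qquad
\maj(\pi T)=\maj(T)+\alpha_n-\wt(T)_n .
\]

\begin{proposition}\label{prop:maj}
When nonzero, $\he_i$ preserves $\maj$ for $i\ne0$, and $\he_0$ increases it by one.
\end{proposition}

\begin{proof}
For $i\ne0$, a flip can affect the inequality $T(p)<T(p+n)$ only if $p,p+n$ are marked $+,-$ before or after it. Such cells lie in two signed chains paired with each other, whereas the flipped chain is unpaired both before and after. For $i=0$, the identity $\pi\he_0=\he_1\pi$ shows that $\he_0$ preserves $\maj(T)-\wt(T)_n$.
\end{proof}

The \newword{degree} $d(b)$ of $b\in\aB_w(\eta_{n,k})$ is the number of times $\he_0$ is used in raising $b$ to $\tilde u_k$. By Proposition~\ref{prop:maj}, $d(\theta_\alpha(T))=\maj(U)-\maj(T)$, where $U=\theta_\alpha^{-1}(\tilde u_k)$. Theorem~\ref{thm:main} now gives Sanderson's theorem \cite{San00}.

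\begin{corollary}
For $\alpha=w\cdot\eta_{n,k}$ as above,
\[
E_\alpha(x;q,0)=q^{\maj(U)}\sum_{b\in\aB_w(\eta_{n,k})}q^{-d(b)}x^{\wt(b)}.
\]
\end{corollary}

\end{document}
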